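\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BR}{\mathbb{R}}

\begin{document}

\title[Zero-speed threshold for the Lotka-Volterra competition system]
{Explicit bounds for the zero-speed threshold of the diffusive Lotka-Volterra system with strong competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the direction of bistable traveling waves in the diffusive Lotka-Volterra competition system. Recent work shows that this direction changes at no more than one value of the diffusion-to-growth ratio, but says little about the size of that threshold. We prove that the phase curve of a standing wave is convex, and we bound the threshold from above and below in closed form whenever it exists. The resulting sign conditions contain those of Nakamura and Ogiwara, and they locate the critical competition coefficient within $35\%$ for all parameters. We also determine the threshold up to an absolute constant factor and find its exact asymptotics for small diffusion. Finally, we show that faster dispersal can hasten the retreat of a weak competitor. Thus the speed is not always decreasing in the diffusion ratio.
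\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

When an introduced species meets a resident competitor with which it cannot coexist, a boundary forms between their territories, and the fate of the invasion depends on which way this boundary moves. A standard model for this situation is
\begin{equation}\label{LV}
\begin{cases}
U_t=U_{xx}+U(1-U-k_1V), & x\in\BR,\ t>0,\\
V_t=dV_{xx}+rV(1-k_2U-V), & x\in\BR,\ t>0.
\end{cases}
\end{equation}
The unknowns are the densities of the two species. The constants $d,r>0$ are the diffusion and growth rates of $V$ relative to those of $U$. We always assume that the competition is strong, that is, $k_1>1$ and $k_2>1$.

The moving boundary is described by a traveling wave $(U,V)=(u,v)(x+ct)$, which solves
\begin{equation}\label{TW}
\begin{cases}
u''-cu'+u(1-u-k_1v)=0,\\
dv''-cv'+rv(1-k_2u-v)=0,\\
(u,v)(-\infty)=(0,1),\quad (u,v)(\infty)=(1,0),\quad u'>0>v'.
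\end{cases}
\end{equation}
Such a wave exists, its profile is unique up to translation, and its speed $c=c(d,r,k_1,k_2)$ is unique \cite{Ga82,Ka95}. The species $V$ gains ground if $c<0$ and loses ground if $c>0$. Exchanging the species gives
\begin{equation}\label{exchange}
c(d,r,k_1,k_2)=-\sqrt{dr}\;c(1/d,1/r,k_2,k_1).
\end{equation}

Kan-on \cite{Ka95} showed that $c$ decreases in $k_1$ and increases in $k_2$. The sign of $c$ has been studied through exact solutions \cite{RM01}, integral identities \cite{GL13}, limiting problems \cite{ADD10,GN15,Xi24} and a minimax formula \cite{CCW23,CW26}; see also the review \cite{Gi19}. Nakamura and Ogiwara \cite[Theorem 3.1]{NO25} constructed stationary supersolutions and obtained explicit conditions for $c<0$ on a large set of parameters. We recall these conditions in Remark \ref{rem:NO}.

The qualitative picture was completed in 2026. Kenne \cite{Ke26a} settled the symmetric case. Ma, Xiao and Zhou \cite[Theorem 1.3, Corollary 1.4]{MXZ26a} and Kenne \cite[Theorems 1.3, 1.4]{Ke26b} independently proved the following facts, which we use throughout. For all $d,r>0$, one has $c<0$ if $k_1\ge k_2^2$ and $c>0$ if $k_2\ge k_1^2$. In the remaining range
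\begin{equation}\label{range}
\sqrt{k_2}<k_1<k_2^2,
\end{equation}
there is a number $\rho_*=\rho_*(k_1,k_2)>0$ such that
\begin{equation}\label{threshold}
\operatorname{sgn}c=\operatorname{sgn}(\rho_*-d/r).
\end{equation}
Moreover, $\operatorname{sgn}c=\operatorname{sgn}(k_*-k_1)$ for some $k_*=k_*(d/r,k_2)\in(\sqrt{k_2},k_2^2)$. By \eqref{exchange}, $\rho_*(k_2,k_1)=1/\rho_*(k_1,k_2)$.

To decide the outcome for given parameters, one must still know where the threshold lies. The papers \cite{MXZ26a,Ke26b} show that $\rho_*-1$ has the sign of $k_2-k_1$, and that $k_*$ decreases from $k_2^2$ to $\sqrt{k_2}$ as $d/r$ grows. In \cite{MXZ26b} the threshold is represented as a limit of iterated Gaussian integrals, without a rate of convergence. Explicit bounds near the borderline of strong competition are given in \cite{CW26}. As for the dependence on $d$, Kenne \cite[Theorem 1.1]{Ke26b} proved that $\partial c/\partial d<0$ if $c=0$, or if $c<0$ and $d\ge1$. Global monotonicity, suggested by the computations in \cite{ADD12}, was left open there.

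Our purpose is to locate the threshold in the whole range \eqref{range}. We do not obtain an exact formula, but we show that $\rho_*$ is governed by the quantity
\begin{equation}\label{def:R}
R:=\frac{k_2^2-k_1}{k_1^2-k_2}.
\end{equation}
For $k_1<k_2$, our results include
\[
R<\rho_*<R^2,\qquad
\rho_*\asymp R\left\{\log\Bigl(2+\frac{R}{k_2}\Bigr)+\frac{\sqrt{(k_2-1)R}}{k_2}\right\},
\]
where the constants implied by $\asymp$ are absolute. The case $k_1>k_2$ follows by exchange. We start from an identity of \cite{MXZ26a,Ke26b}, which relates $\rho_*$ to one unknown integral along the standing wave. The main new ingredient is the convexity of the phase curve, which allows us to estimate that integral.

We proceed as follows. Section \ref{S:phase} proves the convexity and a comparison principle for phase curves. Section \ref{S:sign} gives closed-form conditions for both signs of $c$ (Theorem \ref{thm:main}) and shows that they contain those of \cite{NO25}. Section \ref{S:order} determines the order of $\rho_*$ (Theorem \ref{thm:order}). Section \ref{S:small} shows that $k_2^2-k_*$ is asymptotic to a multiple of $(d/r)^{2/3}$ (Theorem \ref{thm:small}). Section \ref{S:asym} computes the limit of $c$ as $d\to\infty$ when $k_2>k_1^2$ (Theorem \ref{thm:limit}) and deduces that global monotonicity in $d$ fails.

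\section{Phase curves of standing waves}\label{S:phase}

In computations we write $a=k_1$, $b=k_2$ and
\[
\varphi:=u+av-1,\qquad \psi:=bu+v-1.
\]
Assume \eqref{range} and let $\rho=\rho_*$. The wave with $c=0$ satisfies
\begin{equation}\label{SW}
u''=u\varphi,\qquad \rho v''=v\psi,
\end{equation}
and $u',v'\to0$ at $\pm\infty$. As noted in \cite[Lemma 2.7]{Ke26b},
\begin{equation}\label{below}
u+v<1\quad\text{on }\BR.
\end{equation}
Indeed, otherwise $u+v$ has a maximum of value at least $1$. At that point $\varphi,\psi>0$, so $(u+v)''>0$, which is impossible.

We call $G\in C[0,1]\cap C^1(0,1)$ a \emph{test curve} if $G(0)=1$, $G(1)=0$ and $G'<0$. For such $G$ we set
\begin{align*}
P_G(u)&:=2\int_0^u z\,(z+aG(z)-1)\,dz,\\
Q_G(u)&:=2\int_0^{G(u)}z\,(bG^{-1}(z)+z-1)\,dz\\
&\phantom{:}=(bu-1)G(u)^2+\tfrac23G(u)^3+b\int_u^1G(z)^2dz.
\end{align*}
The orbit of \eqref{SW} is the graph $v=H(u)$ of a test curve, called the \emph{phase curve}. Functions of $(u,v)$ under an integral sign are evaluated on this curve. Multiplying the equations \eqref{SW} by $u'$ and $v'$, we find that $P:=P_H=(u')^2$ and $Q:=Q_H=\rho(v')^2$. Hence
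\begin{equation}\label{PQ}
Q=\rho P\,(H')^2,\qquad P(1)=Q(0)=0.
\end{equation}
Put
\[
S:=2\int_0^1H\,du,\qquad N_1:=a^2+2b-3abS,\qquad N_2:=b^2+2a-3abS.
\]
The next proposition restates identities of \cite[Theorem 1.1, Lemma 2.1]{MXZ26a} and \cite[Section 2]{Ke26b} in terms of $S$; see also \cite{GL13}.

\begin{proposition}\label{prop:id}
We have
\begin{gather}
\int_0^1uv\,du=\frac1{6a},\qquad \int_0^1uv\,dv=\frac12\int_0^1H^2du=\frac1{6b},\label{mom}\\
I_1:=\int_0^1\frac{P}{u^2}\,du=aS-1,\qquad I_2:=\int_0^1\frac{Q}{v^2}\,dv=bS-1,\label{I}\\
J_1:=\int_0^1\varphi^2du=\frac{N_1}{3b},\qquad J_2:=\int_0^1\psi^2dv=\frac{N_2}{3a},\label{J}\\
\rho_*=\frac{N_2}{N_1}=1+\frac{(b-a)(a+b-2)}{N_1}.\label{ratio}
\end{gather}
\end{proposition}

\begin{proof}
The relations \eqref{mom} say that $P(1)=Q(0)=0$. Since $P=O(u^2)$, integration by parts gives $I_1=2\int_0^1\varphi\,du=aS-1$. Expanding the square and using \eqref{mom}, we get $J_1=a^2/(3b)-aS+2/3$. The formulas for $I_2$ and $J_2$ are symmetric to these. By \eqref{mom} again, $\int_0^1v\psi\,du=N_2/(6ab)$ and $\int_0^1u\varphi\,dv=N_1/(6ab)$. Therefore
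\[
0=\rho\int_\BR(u'v')'\,dx=\frac{N_2-\rho N_1}{6ab}.\qedhere
\]
\end{proof}

It follows that
\begin{equation}\label{sum}
I_1+J_1=\frac{a^2-b}{3b},\qquad I_2+J_2=\frac{b^2-a}{3a}.
\end{equation}
The Cauchy-Schwarz inequality gives $P\le2(J_1u^3/3)^{1/2}$ and $Q\le2(J_2v^3/3)^{1/2}$. Thus, for $0<h<1$,
\begin{equation}\label{tail}
\int_0^h\frac{P}{u^2}\,du\le3\sqrt{J_1h},\qquad \int_0^h\frac{Q}{v^2}\,dv\le3\sqrt{J_2h}.
\end{equation}

\begin{proposition}\label{prop:convex}
The phase curve $H$ is convex.
\end{proposition}

\begin{proof}
Exchanging the species replaces $\rho$ by $1/\rho$ and $H$ by $H^{-1}$. A decreasing function is convex exactly when its inverse is, so we may assume $\rho\ge1$. Set
\[
p=u',\quad q=-v',\quad s=\frac qp=-H'(u),\quad s_0=\frac{\rho-b}{\rho a-1}<1.
\]
We must show that the Wronskian $w:=p'q-pq'=-p^2s'$ is nonnegative. Differentiating \eqref{SW}, we have $p''=p\varphi+u(p-aq)$ and $\rho q''=q\psi-v(bp-q)$. Hence
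\[
w'=pqE,\qquad E:=\varphi+u(1-as)+\frac1\rho\Bigl\{v\Bigl(\frac bs-1\Bigr)-\psi\Bigr\}.
\]
Since $\varphi'=p(1-as)$ and $\psi'=p(b-s)$, we obtain
\begin{equation}\label{Eprime}
E'=-\frac{2(\rho a-1)}{\rho}\,p\,(s-s_0)-\Bigl(au+\frac{bv}{\rho s^2}\Bigr)s'.
\end{equation}

Suppose that $w<0$ on a maximal interval $(x_1,x_2)$, possibly unbounded. Then $s'>0$ there, and $w$ tends to $0$ at both ends. We claim that $s(x_1+)>s_0$.

If $x_1=-\infty$, then $s(x_1+)=\lim_{u\to0}(1-H(u))/u\ge1$ by \eqref{below}. If $x_1$ is finite, then $w(x_1)=0$ and $E(x_1)\le0$. The first relation reads $\varphi=-v\psi/(\rho us)$, and \eqref{below} gives $\psi<(b-1)u$. So at $x_1$,
\[
0\ge\rho E>v\Bigl(\frac1s-1\Bigr)+u(\rho-b+1-\rho as)
=(1-s)\Bigl(\frac vs+u\Bigr)+(\rho a-1)(s_0-s)u.
\]
This is impossible if $s\le s_0$, and the claim follows.

By the claim and \eqref{Eprime}, $E$ is decreasing on $(x_1,x_2)$. But $w$ is negative inside the interval and tends to $0$ at its ends, so $w'=pqE$ is negative at some point and positive at a later one. This is a contradiction.
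\end{proof}

\begin{corollary}\label{cor:area}
We have $S_-<S<S_+$, where
\begin{equation}\label{def:S}
S_-:=\frac12\left(\sqrt{1+\frac4{k_1}+\frac4{k_2}}-1\right),\qquad S_+:=(k_1k_2)^{-1/3}.
\end{equation}
\end{corollary}

\begin{proof}
Favard's inequality \cite{Fa33} states that $\int_0^1W^2\le\frac43(\int_0^1W)^2$ for every nonnegative concave $W\not\equiv0$. Equality holds only when the region under the graph is a triangle. We apply it to $W=1-u-H$. This function is smooth and positive in $(0,1)$ and vanishes at both ends, so the inequality is strict. By \eqref{mom} it reads
\[
\frac13-S+\frac1{3a}+\frac1{3b}<\frac{(1-S)^2}3.
\]
Thus $S^2+S>1/a+1/b$, that is, $S>S_-$.

For the upper bound we use the bathtub principle. Let $L=1-S_+(au+bv)$. Among subsets of the positive quadrant, the integral of $L$ is maximized only by the triangle $\{L>0\}$, where it equals $1/(6abS_+^2)=S_+/6$. The region under $H$ is not a triangle, and by \eqref{mom} the integral of $L$ over it is $S/2-S_+/3$. Hence $S<S_+$.
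\end{proof}

We next compare $H$ with an arbitrary test curve. The use of partial moments at a crossing point comes from \cite[Section 4]{MXZ26a}, where two standing waves are compared.

\begin{proposition}\label{prop:test}
Let $\bar\rho>0$. Suppose that a test curve $G$ satisfies
\[
P_G(1)\ge0\ge Q_G(0),\qquad Q_G\le\bar\rho\,P_G\,(G')^2\quad\text{in }(0,1).
\]
Then $\rho_*\le\bar\rho$.
\end{proposition}

\begin{proof}
By \eqref{PQ} we may assume $\delta:=H-G\not\equiv0$. Set
\[
A(u)=\int_0^uz\delta\,dz,\qquad B(u)=-\int_u^1(H+G)\delta\,dz,\qquad \omega=\frac{H+G}u.
\]
Then $P-P_G=2aA$ everywhere, and $Q_G-Q=bB$ wherever $\delta=0$. In particular $A(1)\le0$ and $B(0)\le0$. Also $B'=\omega A'$ and $\omega'<0$. The functions $B_1=B-\omega A$ and $A_1=-B_1/\omega=A-B/\omega$ therefore satisfy
\[
B_1'=|\omega'|A,\quad B_1(0+)=B(0)\le0,\qquad
A_1'=-\frac{|\omega'|}{\omega^2}B,\quad A_1(1-)=A(1)\le0.
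\]
Since $A\not\equiv0$, one of $B_1$ and $A_1$ is positive somewhere. In the first case there is a point where $B_1>0$ and $B_1'>0$. In the second there is a point where $A_1>0$ and $A_1'<0$. At either point $A>0$ and $B>0$.

Thus $\min\{A,B\}$ has a positive maximum. It is interior because $A(0)=B(1)=0$. Both $A'$ and $B'$ have the sign of $\delta$, so $\delta=0$ and $\delta'\le0$ at the maximum point. There $|H'|\ge|G'|$ and
\[
\rho_*P(H')^2=Q<Q_G\le\bar\rho P_G(G')^2\le\bar\rho P(H')^2.\qedhere
\]
\end{proof}

\begin{remark}
The choice $G=H$, $\bar\rho=\rho_*$ is allowed. Hence $c\le0$ if and only if some test curve satisfies these hypotheses with $\bar\rho=d/r$. For an earlier minimax characterization of zero speed, see \cite{CCW23}.
\end{remark}

\section{Explicit conditions for the sign of the propagation speed}\label{S:sign}

With $S_\pm$ as in \eqref{def:S}, we define
\[
\rho_1:=\frac{k_2^2+2k_1-3k_1k_2S_-}{k_1^2+2k_2-3k_1k_2S_-},\qquad
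\rho_2:=\frac{k_2^2+2k_1-3(k_1k_2)^{2/3}}{k_1^2+2k_2-3(k_1k_2)^{2/3}}.
\]
Following \cite{NO25}, we put $m:=(\sqrt{24k_2+1}-3)/2>1$, so that $k_2=(m+1)(m+2)/6$.

\begin{theorem}\label{thm:main}
Assume \eqref{range}. Then $\rho_1<\rho_*<\rho_2$ if $k_1<k_2$, and $\rho_2<\rho_*<\rho_1$ if $k_1>k_2$. All three numbers equal $1$ if $k_1=k_2$. The speed $c$ is positive when $d/r<\min\{\rho_1,\rho_2\}$, and it is negative under each of the conditions
\begin{gather}
\frac dr>\max\{\rho_1,\rho_2\},\tag{A}\label{A}\\
k_1\ge\frac{2m+1}3,\qquad \frac dr>
\begin{cases}
\dfrac{m^2}{k_1-1} & (k_2\le2),\\[9pt]
\dfrac{m^2(m+4)}{2(3k_1-m-1)} & (k_2>2).
\end{cases}\tag{B}\label{B}
\end{gather}
\end{theorem}

\begin{proof}
Since $a^2\ne b$, the AM-GM inequality gives $a^2+2b>3(ab)^{2/3}$. The right-hand side of \eqref{ratio} is therefore a continuous function of $S\le S_+$. It is strictly increasing if $a<b$, strictly decreasing if $a>b$, and equal to $1$ if $a=b$. Its values at $S_-$ and $S_+$ are $\rho_1$ and $\rho_2$. So Corollary \ref{cor:area} and \eqref{threshold} prove everything except the assertion about \eqref{B}.

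For \eqref{B} we apply Proposition \ref{prop:test} to $G(u)=1-u^{1/m}$, the curve traced by the supersolution of \cite{NO25}. Let $a_0=(2m+1)/3$. Then $Q_G(0)=0$ and $P_G(1)=(a-a_0)/(2m+1)\ge0$. With $z=u^{1/m}$, we have $Q_G=z^2N/3$ and $P_G(G')^2=z^2D/(3m^2)$, where
\begin{align*}
N&=3-2z-(m+2)z^{m-1}+(m+1)z^m,\\
D&=3(a-1)-\frac{6ma}{2m+1}z+2z^m\ \ge\ D_0+3(a-a_0)(1-z)
\end{align*}
and $D_0=2(m-1-mz+z^m)$. It suffices to show that $m^2N\le\bar\rho D$, where $\bar\rho$ is the lower bound for $d/r$ in \eqref{B}.

Let $k_2\le2$, so that $m\le2$. Then
\begin{gather*}
3(1-z)-N=(z^{m-1}-z)+(m+1)z^{m-1}(1-z)\ge0,\\
3D_0-2(m-1)N=2(m+2)\{(m-1)z^{m-1}+(2-m)z^m-z\}\ge0,
\end{gather*}
the latter by the weighted AM-GM inequality. Hence $D\ge\{\frac23(m-1)+a-a_0\}N=(a-1)N$.

Let $k_2>2$, so that $m>2$. The trapezoidal rule for the convex function $z^{m-1}$ gives
\[
\Delta:=m(1-z)(1+z^{m-1})-2(1-z^m)\ge0.
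\]
Consequently
\begin{gather*}
(m+4)(1-z)-2N=\Delta+(m+4)z^{m-1}(1-z)\ge0,\\
(m+4)D_0-2mN=2(m+2)\Delta\ge0.
\end{gather*}
Hence $(m+4)D\ge\{2m+6(a-a_0)\}N=2(3a-m-1)N$.
\end{proof}

\begin{remark}\label{rem:NO}
Theorem 3.1 of \cite{NO25} gives $c<0$ under either of two conditions:
\begin{align*}
\text{(N1)}\quad&k_1\ge m,\quad \frac dr>
\begin{cases}
6k_1^2(k_2-1)/\{(k_1-1)^2(k_1+4)\} & (k_1<2),\\
4(k_2-1)/(k_1-1) & (k_2\le2\le k_1),\\
2k_2m/(2k_1-m) & (k_2>2),
\end{cases}\\
\text{(N2)}\quad&k_1<m,\quad \frac{m(k_2-1)}{m-k_1}>\frac dr>
\begin{cases}
m^2/(k_1-1) & (k_2\le2),\\
2k_2m/(2k_1-m) & (k_2>2).
\end{cases}
\end{align*}
Here $2k_1>m$ is understood, as the proof in \cite{NO25} requires. Outside \eqref{range} the sign of $c$ is known. Within \eqref{range}, each of (N1), (N2) implies \eqref{A} or \eqref{B}, as we now check.

If $a\ge b$, every lower bound above exceeds $(b-1)/(a-1)$. On the other hand, $\max\{\rho_1,\rho_2\}\le R\le(b-1)/(a-1)$ by Corollary \ref{cor:R} below. So \eqref{A} holds.

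If $a<b\le2$, then $m\ge b$ and only (N2) can hold. It forces $a-1>m(m-1)/(m+b-1)\ge\frac23(m-1)$, so \eqref{B} holds.

If $a<b$ and $b>2$, either condition forces
\[
a>\frac{m(3b-1)}{4b-2}=\frac{2m+1}3+\frac{(m-1)(m^2-4)}{36(2b-1)}.
\]
Then \eqref{B} holds, because $6a<6b<m^2+6m+2$ and
\[
\frac{2bm}{2a-m}-\frac{m^2(m+4)}{2(3a-m-1)}=\frac{m(m-2)(m^2+6m+2-6a)}{6(2a-m)(3a-m-1)}.
\]
The table compares the resulting bounds for $\rho_*$, rounded outward.
\[
\begin{array}{c|c|c}
(k_1,k_2)&\text{from \cite{NO25,MXZ26a,Ke26b}}&\text{Theorem \ref{thm:main}}\\\hline
(2,3)&(1,\infty)&(12.3,\ 32.9)\\
(3,4)&(1,\ 10.7)&(3.34,\ 4.92)\\
(50,100)&(1,\ 59.8)&(4.27,\ 5.06)\\
(1000,2000)&(1,\ 229)&(4.01,\ 4.14)
\end{array}
\]
\end{remark}

\begin{corollary}\label{cor:R}
Assume \eqref{range} and $k_1<k_2$. Let $R$ be as in \eqref{def:R} and $X=(k_2/k_1^2)^{1/3}$. Then $R<\rho_1<\rho_*<\rho_2<R^2$ and
\begin{equation}\label{rel}
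\frac{\rho_*}R<1+\frac{3X^2}{(1-X)(1+2X)}\le\frac1{1-X}.
\end{equation}
If instead $k_1>k_2$, then $R^2<\rho_2<\rho_*<\rho_1<R$.
\end{corollary}

\begin{proof}
The equation $S_-^2+S_-=1/a+1/b$ gives $(aS_--1)(aS_-+a+1)=(a^2-b)/b$. Hence
\[
0<a^2+2b-3abS_-=(a^2-b)\Bigl(1-\frac3{a(1+S_-)+1}\Bigr).
\]
The same holds with $a$ and $b$ exchanged. Since $a<b$, we get $\rho_1>R$.

Let $Y=(a/b^2)^{1/3}<X<1$ and $j(z)=(1+2z)z^2/(1+z+z^2)^2$. Then
\[
a^2+2b-3(ab)^{2/3}=a^2(1-3X^2+2X^3)=(ab)^{-2/3}(a^2-b)^2j(X).
\]
Thus $\rho_2=R^2j(Y)/j(X)<R^2$, because $j$ is increasing on $(0,1)$.

Since $I_2>0$, \eqref{sum} gives $N_2<b^2-a$. Together with $S<S_+$, this yields
\begin{equation}\label{simple}
\rho_*\,a^2(1-3X^2+2X^3)<b^2-a=R\,a^2(1-X^3),
\end{equation}
and \eqref{rel} follows. The last assertion follows by exchange.
\end{proof}

\begin{corollary}\label{cor:k}
For $\rho=d/r>0$ and $k_2>1$, let
\[
k_0:=\frac{\sqrt{1+4\rho k_2(k_2+\rho)}-1}{2\rho}.
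\]
Then $k_0<k_*<1.35\,k_0$ if $\rho>1$, and $0.65\,k_0<k_*<k_0$ if $\rho<1$.
\end{corollary}

\begin{proof}
The number $k_0$ is the zero of the increasing function $g(k)=\rho(k^2-b)-(b^2-k)$, $k>0$. Let $a=k_*$, so that $\rho=\rho_*(a,b)$.

If $\rho>1$, then $a<b$ by \eqref{ratio}, and $\rho>R$ gives $g(a)>0$. Since $3X^2(1-X)\le4/9$, \eqref{simple} implies $\rho(\frac59a^2-b)<b^2-a$. Hence $g(\sqrt5a/3)<0$, and $3/\sqrt5<1.35$.

If $\rho<1$, then $a>b$, and $\rho<R$ gives $g(a)<0$. The exchanged form of \eqref{simple} is $\rho(a^2-b)>b^2(1-3Y^2+2Y^3)$ with $Y^3=a/b^2$. For $\lambda=20/13$ it gives
\[
b^{-2}g(\lambda a)>\lambda^2(1-3Y^2+2Y^3)-1+\lambda Y^3.
\]
The right-hand side is smallest at $Y=2\lambda/(2\lambda+1)=40/53$, where it equals $\lambda^2(1-Y^2)-1>0$. Hence $\lambda a>k_0$.
\end{proof}

\begin{remark}
If $k_1,k_2\to\infty$ with $k_2/k_1$ fixed, Corollary \ref{cor:R} gives $\rho_*=(k_2/k_1)^2(1+O(k_1^{-2/3}))$. This adds an error estimate to the threshold that Girardin and Nadin \cite{GN15} found in the limit of infinite competition. It also shows that $R$ cannot be replaced by a higher power of $R$ in the bound $R<\rho_*$.
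\end{remark}

\section{Order of the threshold in the general case}\label{S:order}

The ratio $\rho_2/\rho_1$ becomes large as $k_2$ approaches $k_1^2$. A closer use of convexity gives the true order of $\rho_*$ everywhere. By exchange it is enough to treat $k_1\le k_2$.

\begin{theorem}\label{thm:order}
There is an absolute constant $C$ such that, whenever $1<k_1\le k_2<k_1^2$,
\[
\frac{\rho_*}C\le R\left\{\log\Bigl(2+\frac R{k_2}\Bigr)+\frac{\sqrt{(k_2-1)R}}{k_2}\right\}\le C\rho_*.
\]
\end{theorem}

\begin{proof}
The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ are absolute. Put
\[
\varepsilon=1-\frac1b,\qquad \eta=\frac{a^2-b}b,\qquad T=\frac Rb,\qquad Z=\frac{\rho_*}R.
\]
We must show that $Z\asymp\log(2+T)+\sqrt{\varepsilon T}$.

\emph{Step 1: reductions.} From $b(b-1)\le b^2-a\le2b(b-1)$ we get $\varepsilon\le T\eta\le2\varepsilon$. Corollary \ref{cor:R} gives $1\le Z\le bT$ and $Z\le3/(1-X^3)=3+3/\eta\le3+3T/\varepsilon$. Using the first upper bound for $b\le2$ and the second for $b\ge2$, we obtain
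\[
1\le Z\le3+6T.
\]
We may therefore assume that $T$ exceeds a large absolute constant. Then $\eta$ is small and $a^2\le2b$. Also $b^2-a^2=b(b-1-\eta)\ge b(b-1)/2$, so $b-a\asymp a+b-2\asymp b-1$. Since $\rho_*=bTZ$, the identities \eqref{J}--\eqref{sum} yield
\begin{equation}\label{IJ}
J_1\asymp\frac{\varepsilon^2}{TZ},\qquad I_1+J_1=\frac\eta3\asymp\frac\varepsilon T.
\end{equation}

We now regard $\varphi=u+aH(u)-1$ as a function of $u$. It is convex, with $\varphi(0)>0$, $\varphi(1)=0$ and $\int_0^1u\varphi\,du=0$. So it is positive and decreasing on an interval $[0,u_0)$ and negative on $(u_0,1)$. Jensen's inequality for the measure $2u\,du$ gives $\varphi(2/3)\le0$, whence $u_0\le2/3$.

Let $\mu=\max(-\varphi)$. On $[u_0,1]$ the concave function $-\varphi$ lies above a tent of height $\mu$. The function $(1-u/u_0)\varphi$ is nonnegative on $[0,1]$, so
\[
\frac{I_1}2=\int_0^1\varphi\,du=\int_0^1\Bigl(1-\frac u{u_0}\Bigr)\varphi\,du\ge\frac{\mu(1-u_0)^2}{6u_0}\ge\frac\mu{36}.
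\]
Therefore
\begin{equation}\label{philow}
\varphi\ge-6\eta\quad\text{on }[0,1].
\end{equation}

\emph{Step 2: upper bound for $Z$.} We may assume that $Z$ is large, so that $I_1\asymp\varepsilon/T$ by \eqref{IJ}. The function $W=1-u-H$ satisfies $aW=(a-1)(1-u)-\varphi$. Hence $W\le\varepsilon+6\eta\le2\varepsilon$. Since $-\psi\le W$ and $1-H=u+W$,
\[
Q(u)=-2\int_{H(u)}^1v\psi\,dv\le4\varepsilon(u+2\varepsilon).
\]
On $(0,u_0]$ we have $a|H'|=1-\varphi'\ge1$, so $P\le a^2Q/\rho_*$ by \eqref{PQ}. On $[u_0,1]$ the function $P$ is decreasing. Thus
\[
P(u)\lesssim\frac{\varepsilon(u+\varepsilon)}{TZ}\qquad(0<u<1).
\]
We split the integral $I_1$ at $h\in(0,1)$, use \eqref{tail} on $(0,h)$, and divide by $\varepsilon/T$. This gives
\[
1\lesssim\sqrt{\frac{Th}Z}+\frac1Z\Bigl(\log\frac1h+\frac\varepsilon h\Bigr).
\]
Take $h=\delta Z/T$ with a small absolute constant $\delta$. Then $h<1$, and the first term is absorbed by the left-hand side. We obtain $Z\lesssim\log T+\varepsilon T/Z$, and hence $Z\lesssim\log T+\sqrt{\varepsilon T}$.

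\emph{Step 3: lower bound for $Z$.} Now let $h=(4J_1)^{1/3}$. By \eqref{IJ}, $h\lesssim T^{-1/3}$, so we may assume $h\le T^{-1/4}\le1/4$. Fix $u\in[h,1/2]$.

If $\varphi(u)>0$, then $u\varphi(u)^2\le J_1\le u^3/4$. If $\varphi'(u)=-\lambda<0$, then $\varphi'\le-\lambda$ on $(0,u)$, and
\[
\frac{u^3}4\ge J_1\ge\frac1{2u}\int_0^u\!\!\int_0^u(\varphi(y)-\varphi(z))^2\,dy\,dz\ge\frac{\lambda^2u^3}{12}.
\]
In all cases, then, $\varphi(u)\le u/2$ and $\varphi'(u)\ge-\sqrt3$. With \eqref{philow} this shows
\[
\frac14\le aH(u)\le1-\frac u2,\qquad a|H'(u)|\le3.
\]
Since $\psi=b\varphi+b-1-(ab-1)v$, \eqref{philow} also gives
\begin{align*}
\frac{Q(u)}{H(u)^2}&\ge b-1-6b\eta-\frac23(ab-1)H(u)\\
&\ge\frac13\Bigl(b-3+\frac2a\Bigr)+\frac u3\Bigl(b-\frac1a\Bigr)-6b\eta.
\end{align*}
Here $b-1/a\ge b\varepsilon$. Moreover, as $a>\sqrt b$,
\[
b-3+\frac2a=\frac{(a-1)^2(a+2)}a-b\eta\ge\frac{b\varepsilon^2}4-b\eta.
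\]
Hence $Q/H^2\ge\frac1{12}b\varepsilon(u+\varepsilon-168/T)$. Since $P\ge a^2Q/(9\rho_*)$, we conclude that
\begin{equation}\label{Plow}
P(u)\gtrsim\frac{\varepsilon(u+\varepsilon)}{TZ}\qquad\text{if }h\le u\le\frac12\text{ and }u+\varepsilon\ge\frac{336}T.
\end{equation}

Integrating $P/u^2$ over $[T^{-1/4},1/2]$, we get $\varepsilon/T\gtrsim I_1\gtrsim\varepsilon(\log T)/(TZ)$. Thus $Z\gtrsim\log T$, which suffices if $\varepsilon T<336$. If $\varepsilon T\ge336$, then \eqref{Plow} holds on all of $[h,1/2]$, and
\[
\frac\varepsilon T\gtrsim I_1\gtrsim\frac{\varepsilon^2}{TZh}\asymp\Bigl(\frac{\varepsilon^2}{TZ}\Bigr)^{2/3}.
\]
This gives $Z\gtrsim\sqrt{\varepsilon T}$ and completes the proof.
\end{proof}

\section{Small diffusion case}\label{S:small}

We fix $b=k_2$ and let $\rho=d/r\to0$. It is known that $k_*\to k_2^2$ \cite{ADD10,MXZ26a}. We compute the next term. It comes from a corner layer described by
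\begin{equation}\label{layer}
w''=w(w+\xi)\ \text{ on }\BR,\qquad w>0,\quad w'\le0,\quad w'\text{ bounded}.
\end{equation}
Layers of this kind are familiar in singular perturbation problems with exchange of stabilities; see, for example, \cite{KS12}. We prove the facts that we need.

First, \eqref{layer} has at most one solution. Any solution is convex for $\xi>0$ and satisfies $w,w'\to0$ at $+\infty$. For $\xi\le0$, we have $w\ge w(0)$, the function $w+\xi$ is Lipschitz, and the integrals of $w(w+\xi)$ over unit intervals are bounded. Hence $w+\xi$ is bounded as $\xi\to-\infty$. Suppose that two solutions satisfy $w_1(\xi_0)>w_2(\xi_0)$. The function $D=w_2^2(w_1/w_2)'$ obeys $D'=w_1w_2(w_1-w_2)$. If $D(\xi_0)\ge0$, then $D$ and $w_1/w_2$ increase on $(\xi_0,\infty)$, contrary to $D(\infty)=0$. If $D(\xi_0)<0$, then $D<0$ and $w_1/w_2>(w_1/w_2)(\xi_0)$ on $(-\infty,\xi_0)$, contrary to $w_1/w_2\to1$ at $-\infty$.

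Now let $(u,v)$ be the standing wave with $a=k_*(\rho,b)<b^2$, translated so that $u(0)=1/b$. We have $(u')^2=-2\int_u^1z\varphi\,dz\le1/3$. At a minimum point of $v'$ we have $\psi=0$ and $\psi'\ge0$, so $|v'|\le bu'$ there. Hence $|v'|\le b$ on $\BR$.

For $x\ge0$ we have $\psi\ge v$, and so $\rho(v')^2\ge\frac23v^3$. Thus $v(0)=O(\rho^{1/3})$, and
\[
b^2u'(0)^2=2b^2\int_{1/b}^1z(1-z-aH(z))\,dz\ \longrightarrow\ \sigma^2,\qquad
\sigma:=(b-1)\sqrt{\frac{b+2}{3b}}.
\]
Set $\ell=(\rho/\sigma)^{1/3}$ and $w_\rho(\xi)=v(\ell\xi)/(\sigma\ell)$. Then
\[
w_\rho''=w_\rho(w_\rho+g_\rho),\qquad g_\rho(\xi):=\frac{bu(\ell\xi)-1}{\sigma\ell}.
\]
Since $u''$ is uniformly bounded, $g_\rho(\xi)\to\xi$ locally uniformly. The quantities $w_\rho(0)$ and $w_\rho'$ are uniformly bounded. So along subsequences $w_\rho$ converges in $C^2_{\rm loc}$ to a solution $w\ge0$ of $w''=w(w+\xi)$.

If $w$ had a zero, it would vanish identically. Then $w_\rho''\le-w_\rho$ on $[-6,-2]$ for small $\rho$ in the subsequence, which contradicts $w_\rho>0$ by Sturm's theorem. Hence $w$ solves \eqref{layer}. In particular \eqref{layer} has exactly one solution, and the whole family $w_\rho$ converges to it.

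\begin{theorem}\label{thm:small}
Let $w$ solve \eqref{layer}. Then $\Lambda:=\int_\BR|w'|^3w^{-2}d\xi$ is finite and positive. For each $k_2>1$, as $d/r\to0$,
\[
k_2^2-k_*\sim3\Lambda k_2^2\left(\frac{(k_2-1)^2(k_2+2)}{3k_2}\cdot\frac dr\right)^{2/3}.
\]
\end{theorem}

\begin{proof}
By \eqref{J} and \eqref{ratio}, $J_2=\rho N_1/(3a)=O(\rho)$. A change of variables gives
\[
I_2=\rho\int_\BR\frac{|v'|^3}{v^2}\,dx=(\rho\sigma^2)^{2/3}\int_\BR\frac{|w_\rho'|^3}{w_\rho^2}\,d\xi.
\]
In the last integral, the part $\xi<-L$ is at most $C/w_\rho(-L)$, because $w_\rho'$ is bounded. The part $\xi>L$ is at most $C\sqrt{w_\rho(L)}$, by \eqref{tail} with $h=\sigma\ell w_\rho(L)$. Here $C$ depends only on $b$. Letting $\rho\to0$ and then $L\to\infty$, we see that $\Lambda$ is finite and that the integral tends to $\Lambda$. Since $w$ is not constant, $\Lambda>0$. Finally \eqref{sum} gives $b^2-a=3a(I_2+J_2)$, and the assertion follows.
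\end{proof}

\section{Dependence on diffusion under strongly asymmetric competition}\label{S:asym}

If $k_2>k_1^2$, the species $V$ retreats for all $d$ and $r$. One might expect faster dispersal at least to slow the retreat. To test this we compute the speed for large $d$. Singular limits with very different diffusion rates go back to \cite{HM82}; see also \cite{ADD10}. We give a direct proof of the limit that we need.

\begin{theorem}\label{thm:limit}
Let $k_2>k_1^2$ and $r>0$. Then $c\to2\sqrt\theta$ as $d\to\infty$, where $\theta$ is the root in $(0,1)$ of
\begin{equation}\label{theta}
3\theta^2-2\theta^3=1-\frac{k_1^2}{k_2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $(u,v)$ solve \eqref{TW}. We know that $c>0$. The function $y=e^{-cx/2}u$ satisfies $y''=(c^2/4+\varphi)y$. Near $-\infty$ we have $(u'-cu)'=u\varphi>0$, so $u'>cu$ and $y'>0$. Consequently
\begin{equation}\label{grow}
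c^2/4+\varphi\ge0\ \text{ on }(-\infty,L]\quad\Longrightarrow\quad y'>0\ \text{ on }(-\infty,L].
\end{equation}
Since $u$ is bounded, $y$ cannot increase on all of $\BR$. Therefore
\begin{equation}\label{cbound}
c^2/4<\sup(-\varphi)\le1.
\end{equation}

We multiply $dv''-cv'=rv\psi$ by $v'$ and integrate over half-lines. This gives $d\|v'\|_\infty^2\le4\|v'\|_\infty+2rb$, so $\|v'\|_\infty\to0$ as $d\to\infty$. Integration over $\BR$ gives
\begin{equation}\label{balance}
\int_0^1uv\,dv=\frac1{6b}+\frac c{rb}\int_\BR(v')^2dx\ \longrightarrow\ \frac1{6b}.
\end{equation}

Take any sequence $d_n\to\infty$ along which $c_n^2/4$ converges, and call the limit $\theta\in[0,1]$. Fix $v_0\in(0,1)$, put $\gamma=1-av_0$, and translate the waves so that $v_n(0)=v_0$. Then $v_n\to v_0$ locally uniformly.

Suppose first that $\gamma>\theta$. Along subsequences, $u_n$ converges in $C^2_{\rm loc}$ to a bounded nondecreasing solution of $\bar u''-2\sqrt\theta\,\bar u'+\bar u(\gamma-\bar u)=0$. Its limits at $\pm\infty$ belong to $\{0,\gamma\}$. If $\bar u(-\infty)=0$, there are arbitrarily long intervals on which $c_n^2/4+\varphi_n<-(\gamma-\theta)/2$ for large $n$. By Sturm's theorem this contradicts $y_n>0$. Hence $\bar u\equiv\gamma$, and $u_n(0)\to1-av_0$. By \eqref{balance} and Fatou's lemma,
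\begin{equation}\label{fatou}
\frac1{6b}\ge\int_0^{(1-\theta)/a}v(1-av)\,dv=\frac{1-3\theta^2+2\theta^3}{6a^2}.
\end{equation}
Since $b>a^2$, this shows that $\theta>0$.

Suppose next that $\gamma<\theta$. For each $L>0$ the hypothesis of \eqref{grow} holds for large $n$, and then $u_n(0)\le e^{-c_nL/2}$. Hence $u_n(0)\to0$. By dominated convergence, equality holds in \eqref{fatou}. This is \eqref{theta}, which determines $\theta$ uniquely.
\end{proof}

\begin{corollary}\label{cor:nonmono}
Let $h=(k_1+k_2-2)/(k_1+k_2+2)$, and suppose that $3h^2-2h^3<1-k_1^2/k_2$. Then
\[
c(d,1,k_1,k_2)>c(1,1,k_1,k_2)>0\quad\text{for all large }d.
\]
This applies to $(k_1,k_2)=(5/4,2)$. In particular, $c$ is not always decreasing in $d$.
\end{corollary}

\begin{proof}
The hypothesis implies $k_2>k_1^2$ and $h<\theta$. For $d=r=1$, the sum $z=u+v$ satisfies
\[
z''-cz'=z^2-z+(a+b-2)uv\le\frac{a+b+2}4z^2-z,\qquad z(\pm\infty)=1.
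\]
Evaluating this at a minimum point, if there is one, gives $z\ge4/(a+b+2)=1-h$. Thus $-\varphi\le1-z\le h$, and \eqref{cbound} yields $c(1,1,a,b)<2\sqrt h<2\sqrt\theta$. Theorem \ref{thm:limit} now applies. For $(k_1,k_2)=(5/4,2)$ we have $3h^2=25/147<7/32=1-k_1^2/k_2$.
\end{proof}

\begin{remark}
By \eqref{exchange}, Theorem \ref{thm:limit} also gives the size of the negative speed in the nearly degenerate case of \cite[Section 5]{NO25}. If $k_1>k_2^2$, then $c\sim-2\sqrt{\theta dr}$ as $d\to0$, where now $3\theta^2-2\theta^3=1-k_2^2/k_1$. We do not know whether $c$ is decreasing in $d$ throughout the range \eqref{range}.
\end{remark}

\end{document}
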